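\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[Multiplication in Sobolev Spaces]
{Multiplication in Sobolev Spaces: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when multiplication is continuous from
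$W^{s_1,p_1}\times W^{s_2,p_2}$ to $W^{s,p}$, for all real orders and all
exponents in $[1,\infty]$, on $\R^n$ and on bounded Lipschitz domains. This
turns the sufficient conditions of Behzadan and Holst into a characterization.
It is a special case of a theorem for any number of factors, in which each
factor and the target may independently be a Besov space $B^s_{p,q}$ or a
Triebel-Lizorkin space $F^s_{p,q}$ with $1\le p,q\le\infty$, or one of the
spaces $W^{k,1}$, $W^{k,\infty}$ with $k\in\Z$. The conditions are explicit,
and no borderline case is left out.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given function spaces $X_1,\dots,X_m$ and $Y$, when is it true that
\begin{equation}\label{eq:main}
\|u_1\cdots u_m\|_Y\le C\,\|u_1\|_{X_1}\cdots\|u_m\|_{X_m}\,?
\end{equation}
The question comes up whenever a differential equation has rough coefficients
or a polynomial nonlinearity. For example, to regard
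$u\mapsto\operatorname{div}(A\nabla u)$ as a map from $W^{s+1,p}$ to
$W^{s-1,p}$, one needs \eqref{eq:main} for the two factors $A$ and $\nabla u$.
A term $A|\nabla u|^2$ calls for three factors. If one works at the regularity
dictated by scaling, the parameters lie on the boundary of the region where
\eqref{eq:main} holds, so it matters which boundary points belong to that
region.

Behzadan and Holst \cite{BH}, building on Zolesio \cite{Zo}, gave sufficient
conditions for two Sobolev-Slobodeckij factors. Their most general statement,
\cite[Theorem A.1]{BH}, has exponents in $(1,\infty)$ and a strict scaling
inequality. Sharper results are known in several directions. Amann \cite{Am}
and Sickel \cite{Si} gave sufficient conditions for $m$ factors, and products
of mixed Besov and Triebel-Lizorkin type are studied in
\cite[Chapter 4]{RS} and \cite{Dr}. Sickel and Triebel \cite{ST} found
necessary and sufficient conditions for H\"older inequalities, in which the
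three spaces have the same order. Johnsen \cite{Jo} asked for a
characterization for all triples of Besov or Triebel-Lizorkin spaces (his
question (III)). For three spaces from the same scale he answered it apart
from some borderline cases. More recently, Holst, Maxwell and Tsogtgerel
\cite{HMT} proved sufficient conditions that include many edge cases. These
concern two factors on a bounded set, one scale at a time, with
$1<p,q<\infty$.

In this article we decide \eqref{eq:main} for every $m$ and every combination
of the spaces
\begin{equation}\label{eq:spaces}
B^s_{p,q},\quad F^s_{p,q}\quad(s\in\R,\ 1\le p,q\le\infty),\qquad
W^{k,1},\quad W^{k,\infty}\quad(k\in\Z).
\end{equation}
On a bounded Lipschitz domain, \eqref{eq:main} holds if and only if the seven
conditions of Definition~\ref{def:adm} are met (Theorem~\ref{thm:domain}). On
$\R^n$ one more inequality is needed (Theorem~\ref{thm:Rn}). This answers
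Johnsen's question for isotropic spaces in the Banach range, including the
mixed cases. It also covers $W^{k,1}$ and $W^{k,\infty}$, which belong to
neither scale. Theorem~\ref{thm:W} spells out the answer for two
Sobolev-Slobodeckij factors. Many individual cases, in particular the generic
ones, are contained in the works just cited; what is new is the complete
characterization. Exponents below $1$ are not considered.

The proof works with the symmetric form $\int f_0\cdots f_m$, in which the
target and the factors play the same role. Its tools are classical. The
frequency decomposition is the paraproduct of Peetre, Triebel and Bony (see
\cite{Jo,RS}). Lacunary sums and sums of dilates serve as test functions in
\cite{Jo,RS,ST}. Other borrowed devices are credited where they are used.

{\bf\em Outline of the Paper.} Section~\ref{sec:def} introduces the spaces and
the conditions, and Section~\ref{sec:key} collects the known facts we use. The
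counter-examples of Section~\ref{sec:nec} show that the conditions are
necessary, and Section~\ref{sec:suf} shows that they are sufficient. The
multiplication theorems follow in Sections~\ref{sec:main} and~\ref{sec:W}.
Appendix~\ref{app} passes from smooth factors to arbitrary ones.

\section{Notation and Definitions}\label{sec:def}

We write $A\preceq B$ if $A\le CB$ with $C$ independent of the functions
involved. Spaces are over $\R^n$ unless a domain is shown, $p'$ is the
conjugate exponent of $p$, and $1/0=\infty$. The Schwartz space is $\cS$, and
$\cS_0$ is the dense subspace of functions with compactly supported Fourier
transform. The set of dyadic cubes of side $2^{-\nu}$ is $\cD_\nu$, and
$Q_\nu(x)$ is the one containing $x$.

Fix a smooth radial $\varphi$ with $\varphi(\xi)=1$ for $|\xi|\le5/4$ and
$\varphi(\xi)=0$ for $|\xi|\ge3/2$. For $\nu\ge0$ let $S_\nu$ be the Fourier
multiplier with symbol $\varphi(2^{-\nu}\xi)$. Put $S_{-1}=0$,
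$\Delta_\nu=S_\nu-S_{\nu-1}$, and
\[
\cM_\nu f(x)=\sup_{Q_\nu(x)}|\Delta_\nu f|,\qquad
\cN_\nu f(x)=\sup_{Q_\nu(x)}|S_\nu f|\le\sum_{\mu\le\nu}\cM_\mu f(x).
\]

\begin{definition}
A \emph{space} is one of \eqref{eq:spaces}. There are three types.
\begin{itemize}
\item Type $B$: $X=B^s_{p,q}$, with $\|f\|_X=[2^{\nu s}\Delta_\nu f]_X$, where
$[g_\nu]_X=\|(g_\nu)\|_{\ell^q(L^p)}$.
\item Type $F$: $X=F^s_{p,q}$, defined likewise with
$[g_\nu]_X=\|(g_\nu)\|_{L^p(\ell^q)}$. If $q<p=\infty$, one uses instead the
smaller quantity
\[
[g_\nu]_X=\sup_{\mu\ge0,\ Q\in\cD_\mu}
\Big(\frac1{|Q|}\int_Q\sum_{\nu\ge\mu}|g_\nu|^q\Big)^{1/q}.
\]
\item Type $W$: $X=W^{k,p}$ with $k\in\Z$ and $p\in\{1,\infty\}$. For $k<0$
this consists of the sums $\sum_{|\alpha|\le-k}\partial^\alpha g_\alpha$,
$g_\alpha\in L^p$, with the quotient norm. For this type we set $s=k$ and
$q=2$.
\end{itemize}
We write $X'$ for the space of the same type with parameters $(-s,p',q')$. For
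an open set $\Omega$, $X(\Omega)$ is the space of restrictions, with the
quotient norm.
\end{definition}

The other Sobolev spaces are regarded as being of type $F$. Thus
$W^{s,p}=F^s_{p,p}$ for $s\notin\Z$ and $1\le p\le\infty$, while
$W^{k,p}=F^k_{p,2}$ and $H^{s,p}=F^s_{p,2}$ for $1<p<\infty$. In the theorems
below, $B^s_{p,p}=F^s_{p,p}$ may be given either type.

\begin{definition}
To a space $X$ we attach the numbers
\[
a=\frac1p-\frac sn,\qquad
\kappa=\begin{cases}q&\text{for type }B,\\ p&\text{for types }F\text{ and }W.
\end{cases}
\]
We call $X$ \emph{tame} if it is of type $W$ or $\kappa=1$. We call $X$
\emph{singular} if $X=W^{k,1}$ and either $k\le0$ or $n=1$.
\end{definition}

The number $a$ is the Lebesgue regularity of \cite{HMT}. The tame spaces are
$W^{k,1}$, $W^{k,\infty}$, $B^s_{p,1}$ and $F^s_{1,q}$.

Now let $X_0,\dots,X_m$ be a family of spaces, $m\ge1$, with parameters
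$s_i,p_i,q_i,a_i,\kappa_i$. A set $I$ of \textbf{at least two} indices is
\emph{critical} if $\sum_{i\in I}a_i=1$, and \emph{resonant} if
$\sum_{i\in I}s_i=0$.

\begin{definition}\label{def:adm}
The family is \emph{admissible} if the following hold, where $i\ne j$.
\begin{enumerate}[(i)]
\item $s_i+s_j\ge0$.
\item $\sum_{i\in I}a_i\le1$ whenever $|I|\ge2$.
\item If $s_i+s_j=0$, then $1/q_i+1/q_j\ge1$. If in addition $X_i$ is of type
$B$ and $X_j$ is not, then $q_i\le p_i$.
\item If at least three of the orders vanish, then every $X_i$ with $s_i=0$
has $q_i\le2$, and also $q_i\le p_i$ if it is of type $B$.
\item If $I$ is critical and $Z\subseteq I$ is empty or resonant, then
\[
\sum_{i\in Z}\frac1{p_i}+\sum_{i\in I\setminus Z}\frac1{\kappa_i}\ge1 .
\]
\item If $I$ is critical, $l\notin I$ and $a_l=0$, then $X_l$ is tame.
\item If $\{i,j\}$ is critical, $X_i=W^{k,1}$ with $k\in\Z$, and either $X_i$
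is singular or $p_j=\infty$, then $X_j$ is tame.
\end{enumerate}
\end{definition}

On the whole space we also need the condition
\begin{equation}\label{eq:G}
\sum_{i=0}^m\frac1{p_i}\ge1 .
\end{equation}
We say that the family is \emph{bounded} if
\begin{equation}\label{eq:form}
\Big|\int\chi f_0\cdots f_m\,dx\Big|\preceq\prod_{i=0}^m\|f_i\|_{X_i}
\qquad(f_i\in\cS)
\end{equation}
holds with $\chi\equiv1$. It is \emph{locally bounded} if \eqref{eq:form}
holds for some nonnegative $\chi\in C_c^\infty$ that equals $1$ on a ball $U$
centered at the origin.

\section{Key Properties of the Spaces}\label{sec:key}

The first four theorems of this section are known.

\begin{theorem}[Elementary Properties]\label{thm:elem}\cite{FJ,RS,Tr}
Every space satisfies $B^s_{p,1}\into X\into B^s_{p,\infty}$, and $\cS$ is
dense in $X$ if $p,q<\infty$. Translations are uniformly bounded on $X$,
convolution with $g$ has norm $\preceq\|g\|_1$, and multiplication by a smooth
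$g$ has norm $\preceq\|g\|_{W^{r,\infty}}$ for $r$ large. The scales $B$ and
$F$ increase with $q$, and $B^s_{p,q}\into F^s_{p,q}$ if $q\le p$. Finally,
$F^k_{1,2}\into W^{k,1}$, $W^{k,\infty}\into F^k_{\infty,2}$, and
$\partial^\alpha$ maps $F^{|\alpha|}_{\infty,2}$ into $F^0_{\infty,2}=\bmo$.
\end{theorem}

In particular, bounded families are locally bounded. We also recall that, by
the John-Nirenberg inequality,
\begin{equation}\label{eq:JN}
\sup_{R\in\cD_0}\|f\|_{L^r(R)}\preceq\|f\|_{\bmo}\qquad(1\le r<\infty).
\end{equation}

\begin{theorem}[Duality]\label{thm:dual}\cite{FJ,Ma,RS,Tr}
For $g\in X$, the norm $\|g\|_X$ is equivalent to
$\sup\{|\langle g,h\rangle|:h\in\cS,\ \|h\|_{X'}\le1\}$. Unless $X$ is one of
the spaces $W^{k,1}$, every $g\in\cS'$ for which this supremum is finite
belongs to $X$.
\end{theorem}

For type $W$ this follows from $(W^{k,1})^*=W^{-k,\infty}$ by cutting off and
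mollifying.

\begin{theorem}[Local Suprema and Atoms]\label{thm:atoms}\cite{FJ,YSY}
Let $X$ be of type $B$ or $F$.
\begin{enumerate}[(a)]
\item $[2^{\nu s}\cM_\nu f]_X\preceq\|f\|_X$.
\item Fix $c\ge1$ and a sufficiently large integer $M$. For $Q\in\cD_\nu$ let
$w_Q$ be supported in $cQ$, with $|\partial^\alpha w_Q|\le c2^{\nu|\alpha|}$
for $|\alpha|\le M$ and $\int x^\alpha w_Q=0$ for $|\alpha|<M$. Then, for
finite sums,
\[
\Big\|\sum_Qt_Qw_Q\Big\|_X\preceq
\Big[2^{\nu s}\sum_{Q\in\cD_\nu}|t_Q|\one_Q\Big]_X .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Embedding Theorem]\label{thm:emb}
Let $X$ be a space and $0\le\eta\le1/p$.
\begin{enumerate}[(a)]
\item $X\into B^{n(\eta-a)}_{1/\eta,\infty}$.
\item If $X$ is not singular, and $\eta<1/p$ or $p=\infty$, then
$X\into B^{n(\eta-a)}_{1/\eta,\kappa}$.
\item Let $k\ge0$ be an integer. If $a<-k/n$, or if $a=-k/n$ and $X$ is tame,
then $X\into W^{k,\infty}$.
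\end{enumerate}
\end{theorem}

Part (a), and part (b) for type $B$ or $p=\infty$, follow from Bernstein's
inequality. For type $F$, (b) is Jawerth's embedding \cite{Ja}. For $W^{k,1}$
with $k\ge1$ and $n\ge2$, it is Kolyada's embedding
$W^{1,1}\into B^{1-n/r'}_{r,1}$, $1<r<n'$ (see \cite{Ko,PW}), applied to
derivatives and followed by Bernstein's inequality. Part (c) follows from (a),
(b), and $W^{n,1}\into L^\infty$.

The next lemma is a device of Frazier and Jawerth \cite[Section 5]{FJ}.

\begin{lemma}\label{lem:sets}
Let $X$ be of type $F$, $f\in X$ and $\delta>0$. There are sets $E_\nu$ such
that $|Q\setminus E_\nu|\le\delta|Q|$ for all $Q\in\cD_\nu$, and
\[
\|(2^{\nu s}\one_{E_\nu}\cM_\nu f)\|_{L^p(\ell^q)}\le C_\delta\|f\|_X .
\]
\end{lemma}

\begin{proof}{\bf (Lemma~\ref{lem:sets})}
Take $E_\nu=\R^n$ unless $q<p=\infty$. In that case let
$g_\nu=2^{\nu s}\cM_\nu f$, normalize so that $[g_\nu]_X=1$, and put
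$E_\nu=\{\sum_{\mu\ge\nu}g_\mu^q\le1/\delta\}$. Chebyshev's inequality gives
the measure bound. Looking at the least $\nu$ with $x\in E_\nu$, we get
$\sum_\nu\one_{E_\nu}(x)g_\nu(x)^q\le1/\delta$. Now use
Theorem~\ref{thm:atoms}(a).
\end{proof}

\section{Counter-Examples for Families That Are Not Admissible}\label{sec:nec}

We use functions that concentrate and functions that oscillate. In this
section, implicit constants do not depend on the positive integers $L$ and
$N$. We write $x=(x_1,x')$ and fix a large integer $M$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $X$ be a space, let $\Psi\in C_c^\infty(\{|x|<2\})$, and put
\begin{equation}\label{eq:bubble}
\psi=\partial_1^M\Psi,\qquad
f(x)=\sum_{\nu=L+1}^{L+N}2^{\nu na}\psi(2^\nu x).
\end{equation}
\begin{enumerate}[(a)]
\item If $X$ is of type $B$ or $F$, or if $\Psi$ is supported in
$\{1<|x|<2\}$, then $\|f\|_X\preceq N^{1/\kappa}$.
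\item If $X$ is of type $B$ or $F$ and $p=\infty$, the same bound holds for
$\phi(x')\sum_{\nu=L+1}^{L+N}2^{\nu na}\Psi^{(M)}(2^\nu x_1)$, where now
$\Psi\in C_c^\infty(-2,2)$ and $\phi\in C_c^\infty(\R^{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}{\bf (Lemma~\ref{lem:conc})}
(a) For types $B$ and $F$, Theorem~\ref{thm:atoms}(b) gives
$\|f\|_X\preceq[g_\nu]_X$, where $g_\nu=2^{\nu n/p}\one_{Q_\nu(0)}$ for
$L<\nu\le L+N$ and $g_\nu=0$ otherwise. For type $B$ this equals $N^{1/q}$.
For type $F$ with $p<\infty$ it is $\preceq N^{1/p}$, because
$(\sum g_\nu)^p\preceq\sum g_\nu^p$ pointwise. For type $F$ with $p=\infty$ it
is $\preceq1$, because $\sum_{\nu\ge\mu}|Q\cap Q_\nu(0)|\le2|Q|$ for
$Q\in\cD_\mu$.

For $X=W^{k,p}$ the terms of $f$ have disjoint supports. If $k\ge0$, the bound
follows by scaling. If $k<0$, it follows from
$f=\partial_1^{-k}\sum_\nu2^{\nu n/p}(\partial_1^{M+k}\Psi)(2^\nu x)$.

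(b) Cut the $\nu$-th term with a smooth partition of unity in $x'$ at scale
$2^{-\nu}$. Integration in $x_1$ shows that the moments of the pieces vanish.
So Theorem~\ref{thm:atoms}(b) applies, with
$g_\nu\le\one_{\{0\le x_1<2^{-\nu}\}}$, and we conclude as in (a).
\end{proof}

\begin{lemma}[Oscillation]\label{lem:osc}
Let $\lambda=2^L$, and let all the functions $\phi,\phi_\nu,\phi_h$ lie in
$\cS_0$. Upper limits are taken as $L\to\infty$.
\begin{enumerate}[(a)]
\item For every space $X$ and every fixed integer $h\ne0$,
\[
\limsup\|\lambda^{-s}e^{\ii h\lambda x_1}\phi\|_X\preceq\|\phi\|_p .
\]
\item Let
$f^\pm=\sum_{\nu=1}^N(4^\nu\lambda)^{-s}e^{\pm\ii4^\nu\lambda x_1}\phi_\nu$.
Then $\limsup\|f^\pm\|_X$ is at most $\|(\phi_\nu)\|_{\ell^q(L^p)}$ for type
$B$, and at most $\|(\phi_\nu)\|_{L^p(\ell^q)}$ for type $F$.
\item For a finite sum
$f=\sum_{h\ne0}(h\lambda)^{-k}e^{\ii h\lambda x_1}\phi_h$,
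\[
\limsup\|f\|_{W^{k,\infty}}\preceq
\sup_{x,t}\Big|\sum_h\phi_h(x)e^{\ii ht}\Big| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}{\bf (Lemma~\ref{lem:osc})}
Let $L$ be large. In (a) at most three blocks $\Delta_\mu$ are nonzero, and we
use $B^s_{p,1}\into X$. In (b), $\Delta_{L+2\nu}f^\pm$ is exactly the $\nu$-th
term and the other blocks vanish. In (c) with $k\ge0$, all terms in the
Leibniz formula tend to zero uniformly, except those in which $k$ derivatives
fall on the exponentials. If $k<0$, then
$f=\ii^k\partial_1^{-k}\sum_he^{\ii h\lambda x_1}\phi_{h,\lambda}$, where
$\widehat\phi_{h,\lambda}=(1+\xi_1/(h\lambda))^k\widehat\phi_h$, and
$\phi_{h,\lambda}\to\phi_h$ in $\cS$.
\end{proof}

\begin{lemma}\label{lem:replace}
Let a family be locally bounded. Then so is each subfamily with at least two
members. If $Z$ is resonant, then the family remains locally bounded when
$X_i$ is replaced by $L^{p_i}$ for all $i\in Z$.
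\end{lemma}

\begin{proof}{\bf (Lemma~\ref{lem:replace})}
For the first statement, fix the other functions and take them equal to $1$ on
the support of $\chi$. For the second, choose nonzero integers $h_i$ with
$\sum_Zh_i=0$, and take $f_i=\lambda^{-s_i}e^{\ii h_i\lambda x_1}\phi_i$ for
$i\in Z$. Then $\prod_Zf_i=\prod_Z\phi_i$. Apply Lemma~\ref{lem:osc}(a) and the
density of $\cS_0$ in $\cS$.
\end{proof}

\begin{proposition}\label{prop:nec}
A locally bounded family is admissible. A bounded family also satisfies
\eqref{eq:G}.
\end{proposition}

\begin{proof}{\bf (Proposition~\ref{prop:nec})}
We pass to subfamilies without comment. Let $\rho_\epsilon$ be a standard
mollifier.

\medskip\noindent\textbf{Step 1: \eqref{eq:G} and (i).}
Let $0\ne\phi\in\cS_0$ be nonnegative. For small $\epsilon$ we have
$\|\phi(\epsilon\,\cdot)\|_{X_i}\preceq\epsilon^{-n/p_i}$. So \eqref{eq:form}
with $\chi\equiv1$ gives $\epsilon^{-n}\preceq\epsilon^{-n\sum1/p_i}$, which is
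\eqref{eq:G}. Testing the pair $\{i,j\}$ with $e^{\pm\ii\lambda x_1}\phi$ gives
$1\preceq\lambda^{s_i+s_j}$, which is (i).

\medskip\noindent\textbf{Step 2: (ii) and (v).}
Let $|I|\ge2$. Take a real $\psi\ne0$ as in \eqref{eq:bubble}, with $\Psi$
supported in $\{1<|x|<2\}$, and let $w=\psi^{|I|-1}$. Put
$\psi_i=\partial_1^{2M}w$ for one $i\in I$, and $\psi_i=\psi$ for the others.
Then $\gamma:=\int\prod_I\psi_i=\pm\|\partial_1^Mw\|_2^2\ne0$. Define $f_i$ by
\eqref{eq:bubble}, using $a_i$ and $\psi_i$. Different scales have disjoint
supports, so for large $L$
\[
|\gamma|\sum_{\nu=L+1}^{L+N}2^{\nu n(\sum_Ia_i-1)}\preceq N^{\sum_I1/\kappa_i}.
\]
Letting $L\to\infty$ with $N=1$ gives (ii). If $I$ is critical, letting
$N\to\infty$ gives (v) for $Z=\emptyset$. For resonant $Z$, apply this to the
modified family of Lemma~\ref{lem:replace}. There $I$ is still critical,
because $\sum_Za_i=\sum_Z1/p_i$, and $L^{p_i}$ has $\kappa=p_i$.

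\medskip\noindent\textbf{Step 3: (vi).}
Take the functions of Step 2 with $N=1$. Since $I$ is critical, $\prod_If_i$
tends to $\gamma$ times the Dirac mass as $L\to\infty$. Hence
$|f(0)|\preceq\|f\|_{X_l}$ for $f\in\cS$. If $X_l$ is not of type $W$, insert
\eqref{eq:bubble} with $a=a_l=0$ and $\psi(0)=1$. We get
$N\preceq N^{1/\kappa_l}$, so $\kappa_l=1$.

\medskip\noindent\textbf{Step 4: (vii).}
Here $na_j=k$. Suppose that $X_j$ is not of type $W$. It is enough to show
that $N\preceq N^{1/\kappa_j}$.

If $k\le0$, then $f_i=\partial_1^{-k}\rho_\epsilon$ is bounded in $X_i$.
Letting $\epsilon\to0$ gives $|\partial_1^{-k}f(0)|\preceq\|f\|_{X_j}$. Insert
\eqref{eq:bubble} with $\partial_1^{M-k}\Psi(0)=1$.

If $k\ge1$, then $n=1$ or $p_j=\infty$. On the real line put
\[
H_\epsilon=\rho_\epsilon*\frac{t^{k-1}\one_{t>0}}{(k-1)!},\qquad
g(t)=\sum_{\nu=L+1}^{L+N}\Psi^{(M-k)}(2^\nu t),
\]
where $\Psi\in C_c^\infty(-2,2)$ and $\Psi^{(M-k)}(0)=1$. Take
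$f_i=\chi(x)H_\epsilon(x_1)$ and $f_j=\phi(x')g^{(k)}(x_1)$. Here $\int\phi=1$,
the factor $\phi$ is omitted if $n=1$, and $\phi$ and $L$ are chosen so that
$f_j$ is supported in $U$. Since $H_\epsilon^{(k)}=\rho_\epsilon$, the
functions $f_i$ are bounded in $W^{k,1}$, and
$\int\chi f_if_j\to(-1)^kg(0)=(-1)^kN$. By Lemma~\ref{lem:conc},
$\|f_j\|_{X_j}\preceq N^{1/\kappa_j}$.

\medskip\noindent\textbf{Step 5: (iii).}
Let $s_i+s_j=0$, so that $a_i+a_j=1/p_i+1/p_j$. If one of the two spaces is
$W^{k,1}$, then by (ii) the other has $p=\infty$ and the pair is critical. By
(vii), the other space is $W^{-k,\infty}$ or $B^{-k}_{\infty,1}$, and (iii)
holds. It also holds if both spaces are of type $W$. So we may assume that
$X_i$ is of type $B$ or $F$, and that $X_j$ is of type $B$ or $F$ or equals
$W^{k,\infty}$.

Take $f_i=f^-$ and $f_j=f^+$ as in Lemma~\ref{lem:osc}(b), with orders $s_i$
and $s_j$. By the Riemann-Lebesgue lemma,
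$\int\chi f_if_j\to\int\chi\sum\phi_\nu^2$. If $X_j$ is of type $B$ or $F$, let
every $\phi_\nu$ be the function $\phi$ of Step 1. This gives
$N\preceq N^{1/q_i+1/q_j}$.

If $X_j=W^{k,\infty}$, keep this $f_i$, and use the product of Salem and
Zygmund \cite{SZ}:
\[
P(t)=\prod_{\nu=1}^N\big(1+\ii N^{-1/2}\cos4^\nu t\big)-1 .
\]
It satisfies $|P|\le1+\sqrt e$, $\widehat P(0)=0$ and
$\widehat P(4^\nu)=\ii/(2\sqrt N)$ for $1\le\nu\le N$. Take $f_j$ as in
Lemma~\ref{lem:osc}(c), with $\phi_h=\widehat P(h)\phi$. This gives
$\sqrt N\preceq N^{1/q_i}$. In both cases $1/q_i+1/q_j\ge1$.

Finally, let $X_i$ be of type $B$ and $X_j$ of another type. The pair
$f^-,f^+$ and Lemma~\ref{lem:osc}(b),(c) give
\[
\Big|\int\chi\sum_\nu\phi_\nu^2\Big|\preceq
\|(\phi_\nu)\|_{\ell^{q_i}(L^{p_i})}\Big\|\sum_\nu|\phi_\nu|\Big\|_{p_j}.
\]
By density this holds for all $\phi_\nu\in\cS$. Let the $\phi_\nu$ be $N$
translates of $\beta(N^{1/n}x)$ with disjoint supports in $U$, where $\beta$ is
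a fixed real bump function with small support. Then
$1\preceq N^{1/q_i-1/p_i}$, so $q_i\le p_i$.

\medskip\noindent\textbf{Step 6: (iv).}
Let $s_i=s_j=s_l=0$ for distinct $i,j,l$. By Lemma~\ref{lem:replace} we may
replace $X_j$ and $X_l$ by Lebesgue spaces. These have $q=2$ and are of type
$F$ or $W$. Now apply (iii) to the pair $\{i,j\}$.
\end{proof}

\section{Sufficient Conditions for the Multilinear Estimate}\label{sec:suf}

We first need a H\"older inequality for spaces of nonnegative order. For
$f\in X$ put
\[
f^*=\sup_\nu\cN_\nu f,\quad\kappa^*=\kappa\quad\text{if }s>0;\qquad
f^*=|f|,\quad\kappa^*=p\quad\text{if }s=0 .
\]

\begin{lemma}\label{lem:holder}
Let $K$ be a finite set, possibly empty. For each $l\in K$ let $X_l$ be a
space with $s_l\ge0$. If $s_l=0$, assume that $X_l\into L^{p_l}$ when
$p_l<\infty$, and that $X_l\into\bmo$ when $p_l=\infty$. Let
$K_+=\{l\in K:a_l>0\}$, and let $\theta\in[0,1]$ satisfy
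\[
\sum_{K_+}a_l\le\theta\le\sum_K\frac1{p_l}.
\]
If $\sum_{K_+}a_l=\theta$, assume also that $\sum_{K_+}1/\kappa_l^*\ge\theta$
and that every $X_l$ with $a_l=0$ is tame. Then
\[
\Big\|\prod_Kf_l^*\Big\|_{1/\theta}\preceq\prod_K\|f_l\|_{X_l}
\qquad(f_l\in X_l).
\]
\end{lemma}

\begin{proof}{\bf (Lemma~\ref{lem:holder})}
Normalize so that $\|f_l\|_{X_l}=1$.

\medskip\noindent\textbf{Case 1: $\sum_{K_+}a_l=\theta$.}
If $a_l\le0$, then $\|f_l^*\|_\infty\preceq1$ by Theorem~\ref{thm:emb}(c). So
we may assume $K_+\ne\emptyset$. For $l\in K_+$ we claim that $f_l^*$ is
bounded in the Lorentz space $L^{1/a_l,\kappa_l^*}$. If $s_l=0$, this is an
assumption. If $s_l>0$, then $0<a_l<1/p_l\le1$, so $X_l$ is not singular.
Choose $\delta>0$ with $0<a_l-\delta<a_l+\delta<1/p_l$.
Theorems~\ref{thm:emb}(b) and~\ref{thm:atoms}(a) give
\[
\|\cM_\nu f_l\|_{1/(a_l\pm\delta)}\le c_\nu2^{\mp\nu n\delta},\qquad
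\|c\|_{\ell^{\kappa_l}}\preceq1 .
\]
By the $J$-method of real interpolation \cite[Sections 3.2 and 5.3]{BL}, the
majorant $\sum_\nu\cM_\nu f_l$ of $f_l^*$ is bounded in
\[
\big(L^{1/(a_l+\delta)},L^{1/(a_l-\delta)}\big)_{1/2,\kappa_l}
=L^{1/a_l,\kappa_l}.
\]
This proves the claim. By H\"older's inequality for Lorentz spaces,
$\prod_{K_+}f_l^*$ is bounded in $L^{1/\theta,r}$ with
$1/r=\sum_{K_+}1/\kappa_l^*\ge\theta$. That space embeds in $L^{1/\theta}$.

\medskip\noindent\textbf{Case 2: $\sum_{K_+}a_l<\theta$.}
Choose $\theta_l>\max(a_l,0)$ with $\sum_K\theta_l=\theta$. We claim that
\begin{equation}\label{eq:amalgam}
\Big\|\big(\|f_l^*\|_{L^{1/\theta_l}(R)}\big)_{R\in\cD_0}\Big\|_{\ell^{p_l}}
\preceq1 .
\end{equation}
If $s_l=0$, this follows from H\"older's inequality or from \eqref{eq:JN}. If
$s_l>0$, let $\eta=\min(\theta_l,1/p_l)$, so that $\eta>a_l$. Since
$\cM_\nu f_l$ is constant on the cubes of $\cD_\nu$,
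\[
\|\cM_\nu f_l\|_{L^{1/\theta_l}(R)}\le\|\cM_\nu f_l\|_{L^{1/\eta}(R)}
\le2^{\nu n(1/p_l-\eta)}\|\cM_\nu f_l\|_{L^{p_l}(R)} .
\]
The $\ell^{p_l}$ norm of the right side is $\preceq2^{\nu n(a_l-\eta)}$, and
summing over $\nu$ proves \eqref{eq:amalgam}. Now apply H\"older's inequality
on each $R$, and then in the sum over $R$. The second application is allowed
because $\sum_K1/p_l\ge\theta$.
\end{proof}

\begin{proposition}\label{prop:suf}
An admissible family that satisfies \eqref{eq:G} is bounded.
\end{proposition}

\begin{proof}{\bf (Proposition~\ref{prop:suf})}
Normalize so that $\|f_l\|_{X_l}=1$. We treat three cases directly, and use a
frequency decomposition for everything else.

\medskip\noindent\textbf{Case 1: $X_i=W^{-k,1}$ for some $i$ and some integer
$k\ge0$.}
For $l\ne i$, condition (ii) gives $a_l\le-k/n$. If equality holds, $X_l$ is
tame by (vii). Thus $X_l\into W^{k,\infty}$ by Theorem~\ref{thm:emb}(c). Since
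$W^{k,\infty}=X_i'$ is an algebra, the family is bounded.

\medskip\noindent\textbf{Case 2: $X_i=W^{k,1}$ and $X_j=W^{-k,\infty}$ for some
$i,j$ and some integer $k\ge1$.}
The pair $\{i,j\}$ is critical. Let $l\ne i,j$. By (i), (ii) and (vi), we have
$s_l\ge k$ and $a_l\le0$, and $X_l$ is tame if $a_l=0$. It is enough to prove
that $\|gu\|_{W^{k,1}}\preceq\|g\|_{X_l}\|u\|_{W^{k,1}}$. By the Leibniz
formula this reduces to
\begin{equation}\label{eq:leib}
\|v\,\partial^\alpha g\|_1\preceq\|g\|_{X_l}\|v\|_{W^{t,1}},\qquad
t=|\alpha|\le k .
\end{equation}
For $t=0$ use $X_l\into L^\infty$. For $t\ge1$ let $\eta=\min(1/p_l,t/n)$.
Sobolev's inequality gives $W^{t,1}\into L^{1/(1-\eta)}$, so \eqref{eq:leib}
holds whenever $X_l\into W^{t,1/\eta}$. There are three possibilities.
\begin{itemize}
\item $s_l>t$, and $\eta=1/p_l$ or $a_l<0$. Then $n(\eta-a_l)>t$, and
Theorem~\ref{thm:emb}(a) gives $X_l\into B^t_{1/\eta,1}\into W^{t,1/\eta}$.
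\item $s_l>t$, $\eta<1/p_l$ and $a_l=0$. Then $X_l$ is tame and $p_l<\infty$,
so $\kappa_l=1$. It is not singular, because $n\ge s_l>1$.
Theorem~\ref{thm:emb}(b) gives $X_l\into B^t_{1/\eta,1}$ again.
\item $s_l=t=k$. Then $\eta=1/p_l$, because $a_l\le0$. By (iii) for $\{l,j\}$,
the space $X_l$ is of type $W$ or embeds in $F^k_{p_l,2}$. So either
$X_l\into W^{k,p_l}$ or $X_l\into F^k_{\infty,2}$. In the latter case
\eqref{eq:JN} gives
\[
\|v\,\partial^\alpha g\|_1
\le\sum_{R\in\cD_0}\|\partial^\alpha g\|_{L^n(R)}\|v\|_{L^{n'}(R)}
\preceq\|g\|_{X_l}\|v\|_{W^{1,1}} .
\]
\end{itemize}

\medskip\noindent\textbf{Case 3: $Z=\{l:s_l=0\}$ has at least three elements.}
We apply Lemma~\ref{lem:holder} to the whole family, with $\theta=1$. All
orders are nonnegative by (i). The spaces of order zero have the required
embeddings by (iv) and Theorem~\ref{thm:elem}. We have $\sum_{K_+}a_l\le1$, by
(ii) if $|K_+|\ge2$ and by $a_l\le1/p_l$ otherwise. The upper bound for
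$\theta$ is \eqref{eq:G}.

Suppose that $\sum_{K_+}a_l=1$. Indices in $Z\setminus K_+$ have
$a_l=1/p_l=0$, so $I=K_+\cup Z$ is critical. Condition (v) for this $I$ and
$Z$ says that $\sum_{K_+}1/\kappa_l^*\ge1$. If $a_l=0$, then $I\setminus\{l\}$
is critical, since $|I|\ge3$. So $X_l$ is tame by (vi). The lemma now gives
$\|\prod f_l\|_1\preceq1$.

\medskip\noindent\textbf{Case 4: none of the above.}
Expand each $f_l$ as $\sum_{\nu_l}\Delta_{\nu_l}f_l$. In each term of the
product, order the pairs $(\nu_l,l)$ lexicographically. Let $i$ give the
largest pair and $j$ the second largest. By the location of the spectra, the
integral of the term vanishes unless $\nu_i-\nu_j\le D$, where $D$ depends
only on $m$. Write $\nu_j=\nu$ and $\nu_i=\nu+\tau$, and let $K$ be the set of
the other indices. Summing over $\nu_l$ for $l\in K$ produces
$S_{\nu-e_l}f_l$, where $e_l=0$ for $l<j$ and $e_l=1$ for $l>j$. It therefore
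suffices to prove, for fixed $i\ne j$ and $0\le\tau\le D$, that
\begin{equation}\label{eq:T}
\sum_{\nu\ge0}T_\nu\preceq1,\qquad
T_\nu=\int|\Delta_{\nu+\tau}f_i|\,|\Delta_\nu f_j|\prod_K|S_{\nu-e_l}f_l| .
\end{equation}
Put $\sigma=s_i+s_j\ge0$, $K_+=\{l\in K:a_l>0\}$ and $I=\{i,j\}\cup K_+$.

\medskip\noindent\textbf{Case 4a: $\sigma=0$.}
For $l\in K$ we have $s_l\ge|s_i|$ by (i), and hence $s_l>0$ because Case 3 is
excluded. Let
\[
\theta=1-a_i-a_j=1-\frac1{p_i}-\frac1{p_j}.
\]
By (ii) and \eqref{eq:G}, $\sum_{K_+}a_l\le\theta\le\sum_K1/p_l$. If the first
inequality is an equality, then $I$ is critical. In that case (v) with
$Z=\{i,j\}$ and (vi) supply the other hypotheses of Lemma~\ref{lem:holder}.
Thus $G=\prod_Kf_l^*$ satisfies $\|G\|_{1/\theta}\preceq1$.

Suppose that $X_i$ and $X_j$ are both of type $B$. Then
$T_\nu\preceq\|\Delta_{\nu+\tau}f_i\|_{p_i}\|\Delta_\nu f_j\|_{p_j}$, and
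\eqref{eq:T} follows from $1/q_i+1/q_j\ge1$. Suppose next that one of them is
$W^{k,1}$. By (ii) and (vii) the other is $B^{-k}_{\infty,1}$, since Cases 1
and 2 are excluded. As $W^{k,1}\into B^k_{1,\infty}$, the same argument
applies.

In the remaining cases, (iii) and Theorem~\ref{thm:elem} show that $X_i$ and
$X_j$ embed in the spaces of type $F$ with the same $s,p,q$. Apply
Lemma~\ref{lem:sets} to $f_i$ and $f_j$ with $\delta=2^{-nD-2}$, and call the
resulting sets $E^i_\nu$ and $E^j_\nu$. Then $E^i_{\nu+\tau}\cap E^j_\nu$ fills
at least half of each cube of $\cD_{\nu+\tau}$. The integrand of $T_\nu$ is at
most $\cM_{\nu+\tau}f_i\,\cM_\nu f_j\prod_K\cN_{\nu-e_l}f_l$ (with
$\cN_{-1}=0$), which is constant on each such cube. Hence
\[
\sum_\nu T_\nu\le2\int G\sum_\nu
\big(\one_{E^i_{\nu+\tau}}\cM_{\nu+\tau}f_i\big)
\big(\one_{E^j_\nu}\cM_\nu f_j\big)\preceq1 .
\]
In the last step we inserted $2^{\nu s_i}2^{\nu s_j}=1$. We then used
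H\"older's inequality in $\nu$, with $1/q_i+1/q_j\ge1$, and in $x$, with
$\theta+1/p_i+1/p_j=1$.

\medskip\noindent\textbf{Case 4b: $\sigma>0$.}
Suppose that $\eta_l\in[0,1/p_l]$ and $\sum_{l=0}^m\eta_l=1$. By H\"older's
inequality with exponents $1/\eta_l$ and Theorem~\ref{thm:emb}(a),
\[
T_\nu\preceq(1+\nu)^m2^{\nu nE},\qquad
E=(a_i-\eta_i)+(a_j-\eta_j)+\sum_K(a_l-\eta_l)_+ .
\]
So \eqref{eq:T} holds if we can arrange that $E<0$. Put
\[
b_i=\frac1{p_i},\quad b_j=\frac1{p_j},\quad
b_l=\min\Big((a_l)_+,\frac1{p_l}\Big)\ \ (l\in K),\qquad A=\sum_{l=0}^mb_l .
\]

If $A\le1$, then by \eqref{eq:G} we can choose $\eta_l\in[b_l,1/p_l]$ for all
$l$. For $l\in K$, the term $(a_l-\eta_l)_+$ is $0$ if $s_l\ge0$, and is
$|s_l|/n$ if $s_l<0$. By (i), at most one $l\in K$ has $s_l<0$, and then
$|s_l|\le\sigma/2$. Therefore $nE\le-\sigma/2<0$.

If $A>1$, choose $\eta_l=b_l/A$. Then $\eta_l=0$ for $l\notin I$, and
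$\eta_l<a_l$ for $l\in K_+$. So $E=\sum_Ia_l-1\le0$, and we are done unless
$I$ is critical.

Assume that $I$ is critical. For $l\notin I$, condition (vi) and
Theorem~\ref{thm:emb}(c) give $\|S_\nu f_l\|_\infty\preceq1$. Let $I'$ be the
set of $l\in I$ for which $X_l$ is not singular. Each $l$ has $\eta_l<1/p_l$
or $p_l=\infty$. So by Theorem~\ref{thm:emb},
\[
\|\Delta_\nu f_l\|_{1/\eta_l}\le c_{l,\nu}2^{\nu n(a_l-\eta_l)}\qquad(l\in I),
\]
where $(c_{l,\nu})_\nu$ is bounded in $\ell^{\kappa_l}$ for $l\in I'$, and in
$\ell^\infty$ otherwise. For $l\in K_+$ we have $a_l-\eta_l>0$, so Young's
inequality gives a bound of the same form for $S_\nu f_l$. The powers of
$2^\nu$ cancel in the product. Thus \eqref{eq:T} follows from H\"older's
inequality in $\nu$, provided that
\begin{equation}\label{eq:last}
\sum_{I'}\frac1{\kappa_l}\ge1 .
\end{equation}

Since Case 1 is excluded, a singular space can only be $W^{k,1}(\R)$ with
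$k\ge1$, and it has $a=1-k\le0$. Hence $\sum_{I'}a_l\ge1$. If $|I'|\ge2$, then
$I'$ is critical by (ii), and \eqref{eq:last} is condition (v). Otherwise
$I'=\{l\}$, and some $l'\in I$ has $X_{l'}=W^{k,1}(\R)$. Then
$a_l+a_{l'}\ge1$, so $\{l,l'\}$ is critical and $a_l=k$. By (vii), $X_l$ is
tame. If it were of type $W$, it would be $W^{1-k,1}$ or $W^{-k,\infty}$, and
we would be in Case 1 or 2. So $\kappa_l=1$, and \eqref{eq:last} holds.
\end{proof}

\section{Necessary and Sufficient Conditions for
$X_1\times\dots\times X_m\into Y$}\label{sec:main}

\textbf{Notation:} $X_1\times\dots\times X_m\into Y$ means that
\eqref{eq:main} holds for all $u_i\in\cS$. On a domain it means the same for
restrictions of Schwartz functions. Appendix~\ref{app} shows that the product
then exists, and satisfies \eqref{eq:main}, for all $u_i\in X_i$, even if
$\cS$ is not dense.

In this section $X_1,\dots,X_m$ and $Y$ are any of the spaces
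\eqref{eq:spaces}. The parameters of $Y$ are $s,p,q,a$, and we put $X_0=Y'$.
Thus $s_0=-s$, $p_0=p'$, $q_0=q'$ and $a_0=1-a$.

\begin{theorem}[Multiplication on the whole space]\label{thm:Rn}
We have $X_1\times\dots\times X_m\into Y$ if and only if the family
$Y',X_1,\dots,X_m$ is admissible and
\[
\frac1{p_1}+\dots+\frac1{p_m}\ge\frac1p .
\]
\end{theorem}

\begin{proof}{\bf (Theorem~\ref{thm:Rn})}
By Theorem~\ref{thm:dual}, \eqref{eq:main} holds exactly when the family is
bounded. Apply Propositions~\ref{prop:nec} and~\ref{prop:suf}.
\end{proof}

For a bounded domain, we treat a cutoff function as one more factor.

\begin{theorem}[Multiplication on bounded domains]\label{thm:domain}
Let $\Omega$ be a bounded Lipschitz domain. Then
$X_1(\Omega)\times\dots\times X_m(\Omega)\into Y(\Omega)$ if and only if the
family $Y',X_1,\dots,X_m$ is admissible.
\end{theorem}

\begin{proof}{\bf (Theorem~\ref{thm:domain})}

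\noindent\textbf{Step 1: Necessity.}
After a translation we may take $\chi\in C_c^\infty(\Omega)$. If $g\in Y$
agrees with $f_1\cdots f_m$ on $\Omega$, then
\[
\Big|\int\chi f_0\cdots f_m\Big|=|\langle g,\chi f_0\rangle|
\preceq\|g\|_Y\|f_0\|_{Y'} .
\]
Taking the infimum over $g$ shows that the family is locally bounded. By
Proposition~\ref{prop:nec} it is admissible.

\medskip\noindent\textbf{Step 2: Smooth extensions.}
We claim that each $u\in\cS$ agrees on $\Omega$ with some
$\tilde u\in C_c^\infty$ such that $\|\tilde u\|_X\preceq\|u\|_{X(\Omega)}$.
Since $\Omega$ is Lipschitz, there are finitely many $\zeta_j\in C_c^\infty$,
whose sum $\zeta$ equals $1$ on $\Omega$, and mollifiers $\rho^j_\epsilon$
supported in suitable cones, with the following property. For small $\epsilon$
and $x\in\Omega\cap\operatorname{supp}\zeta_j$, the set
$x-\operatorname{supp}\rho^j_\epsilon$ lies in $\Omega$. The operators
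$R_\epsilon v=\sum_j\zeta_j(\rho^j_\epsilon*v)$ are uniformly bounded on $X$,
and $(R_\epsilon v)|_\Omega$ depends only on $v|_\Omega$. Let $g\in X$ extend
$u|_\Omega$ with nearly least norm, and put
\[
\tilde u=R_\epsilon g+(\zeta u-R_\epsilon u).
\]
Then $\tilde u=u$ on $\Omega$. The term in parentheses tends to $0$ in $\cS$,
which proves the claim.

\medskip\noindent\textbf{Step 3: Sufficiency.}
Add $X_{m+1}=B^r_{1,1}$ to the family. For large $r$, the inequalities in (i)
and (ii) that involve the new index are strict. That index lies in no critical
or resonant set, and $s_{m+1},a_{m+1}\ne0$. So the enlarged family is
admissible. It satisfies \eqref{eq:G} because $p_{m+1}=1$. By
Theorem~\ref{thm:Rn},
\[
\|u_1\cdots u_m\|_{Y(\Omega)}\le\|\tilde u_1\cdots\tilde u_m\zeta\|_Y
\preceq\prod_{i=1}^m\|u_i\|_{X_i(\Omega)} .\qedhere
\]
\end{proof}

\begin{remark}
To illustrate condition (v), let $s>0$, let $a_i=1/p_i-s/n>0$, and suppose
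that $1/p-s/n=\sum_{i=1}^ma_i<1$. The only critical set is $\{0,\dots,m\}$, and
the resonant sets are the pairs $\{0,i\}$. Hence
$B^s_{p_1,q_1}\times\dots\times B^s_{p_m,q_m}\into B^s_{p,q}$ if and only if
\[
q_i\le q\quad\text{and}\quad\sum_{l\ne0,i}\Big(\frac1{q_l}-a_l\Big)\ge0
\qquad(i=1,\dots,m).
\]
For $m=2$ this is the H\"older inequality of Sickel and Triebel \cite{ST}, in
which each factor must satisfy $q_l\le1/a_l$. For $m\ge3$, one factor can
compensate for another.
\end{remark}

\section{Necessary and Sufficient Conditions for
$W^{s_1,p_1}\times W^{s_2,p_2}\into W^{s,p}$}\label{sec:W}

We now return to the setting of \cite{BH}.

\begin{theorem}[Multiplication in Sobolev-Slobodeckij spaces]\label{thm:W}
Let $s_1,s_2,s\in\R$ and $1\le p_1,p_2,p\le\infty$. Put $d_i=s_i-n/p_i$ and
$d=s-n/p$. Consider the conditions
\begin{enumerate}[(1)]
\item $s_1\ge s$, $s_2\ge s$ and $s_1+s_2\ge0$,
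\item $d_1\ge d$, $d_2\ge d$ and $d_1+d_2\ge-n$,
\item $d_1+d_2\ge d$,
\item $1/p_1+1/p_2\ge1/p$,
\end{enumerate}
and the following exceptional cases, in which $\{i,j\}=\{1,2\}$:
\begin{enumerate}[(a)]
\item $s_i=s\notin\Z$ and $p_i\ne p$;
\item $s_1=-s_2\notin\Z$ and $1/p_1+1/p_2\ne1$;
\item $d_i=d$, $d_j=0$ and $1<p_j<\infty$;
\item $d_1+d_2=d=-n$ and $1<p<\infty$;
\item $d_1+d_2=-n$, $p_i=1<p_j<\infty$, $s_i\in\Z$, and either $s_i\le0$ or
$n=1$;
\item $d_i=d$, $p_i=1<p<\infty$, $s_i\in\Z$, and either $s_i\le0$ or $n=1$;
\item $d_i=d$, $1<p_i<p=\infty$, $s\in\Z$, and either $s\ge0$ or $n=1$.
\end{enumerate}
Claim: $W^{s_1,p_1}\times W^{s_2,p_2}\into W^{s,p}$ holds on $\R^n$ if and only
if (1)--(4) hold and none of (a)--(g) occurs. On a bounded Lipschitz domain the
same is true with (4) omitted.
\end{theorem}

\begin{proof}{\bf (Theorem~\ref{thm:W})}
We translate Definition~\ref{def:adm}, using $a_i=-d_i/n$ for $i=1,2$ and
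$a_0=1+d/n$. No space is of type $B$, and each has $\kappa=p$. Also $q=2$ for
integer orders and $q=p$ otherwise.

Conditions (i), (ii) and \eqref{eq:G} are (1)--(4). Assume (i) and (ii).
Condition (iv) is automatic. So is (v), because (i) implies $\sum_Is_i\ge0$,
and hence $\sum_I1/p_i\ge\sum_Ia_i$. Condition (iii) is automatic for integer
orders. For a resonant pair of noninteger orders it says that
$1/p_i+1/p_j\ge1$, while (ii) gives the reverse inequality. Thus (iii) fails
exactly in cases (a) and (b).

The spaces that (vi) and (vii) require to be tame have $na\in\Z$. Such a
Sobolev space is tame if and only if its exponent is $1$ or $\infty$. So (vi)
fails exactly in cases (c) and (d). Condition (vii) fails exactly when a
singular space forms a critical pair with a space whose exponent lies in
$(1,\infty)$. These are cases (e), (f) and (g). Now apply
Theorems~\ref{thm:Rn} and~\ref{thm:domain}.
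\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem A.1]{BH} imply (1)--(4) and exclude (a) and
(b). They make (3) strict, which excludes (c) and (d). They keep all exponents
in $(1,\infty)$, which excludes (e)--(g). So Theorem~\ref{thm:W} contains that
result. It also shows that the extra strict inequalities of
\cite[Theorem 7.4]{BH} for $\max(p_1,p_2)>p$ are not necessary.
\end{remark}

\begin{remark}
Case (f) with $n=1$ has to be excluded from \cite[Theorems 7.3 and 7.4]{BH}.
Their hypotheses allow $W^{1,1}\times W^{2,2}\into W^{1/2,2}$ in one dimension,
which is false. The cause is the known failure of the embedding
$W^{1,1}(\R)\into W^{1/p,p}(\R)$ for $1<p<\infty$; see Brezis and Mironescu
\cite{BM}.
\end{remark}

\appendix
\section{Products of Nonsmooth Factors}\label{app}

If some $p_i$ or $q_i$ is infinite, the product cannot be defined by density.
We use the definition by frequency truncation from \cite{Jo,Si}.

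\begin{theorem}\label{thm:app}
Suppose that $X_1\times\dots\times X_m\into Y$ on $\R^n$, and let $u_i\in X_i$.
Then $\pi_J=S_Ju_1\cdots S_Ju_m$ converges in $\cS'$ to some $\pi\in Y$, and
$\|\pi\|_Y\preceq\prod\|u_i\|_{X_i}$.
\end{theorem}

\begin{proof}{\bf (Theorem~\ref{thm:app})}

\noindent\textbf{Step 1: Reduction.}
Apply \eqref{eq:form} to $f_0\in\cS$ and the functions
$\beta(\epsilon x)S_Ju_i$, where $\beta\in C_c^\infty$ and $\beta(0)=1$.
Letting $\epsilon\to0$ gives
\[
|\langle\pi_J,f_0\rangle|\preceq\|f_0\|_{Y'}\prod\|u_i\|_{X_i},
\]
uniformly in $J$. By Theorem~\ref{thm:dual}, it remains to show that the limit
exists and lies in $Y$. The same bound shows that the tuples $(u_i)$ with this
property form a closed set. So we may assume that $u_i\in\cS$ whenever
$p_i,q_i<\infty$. Replace each such $X_i$ by the smaller space $B^r_{1,1}$,
with $r$ large. The family is still bounded, and hence admissible. Now no
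$X_i$ with $i\ge1$ is a space $W^{k,1}$.

\medskip\noindent\textbf{Step 2: Convergence.}
For this step, replace $X_0$ by $B^r_{1,1}$ as well. Then the family falls
under Case 3 or Case 4 of the proof of Proposition~\ref{prop:suf}.

In Case 4, the proof of \eqref{eq:T} is valid for arbitrary elements of the
spaces. The number $\int\pi_JS_Jf_0$ is the partial sum, over $\nu+\tau\le J$,
of a series that converges absolutely by \eqref{eq:T}. Moreover
$\int\pi_J(f_0-S_Jf_0)\to0$, because $\|\pi_J\|_\infty$ grows at most like a
power of $2^J$ and $f_0\in\cS$.

In Case 3, the spaces of order zero have $q_i\le2$, and so $p_i=\infty$ by
Step 1. For these spaces Lemma~\ref{lem:holder} remains true with
$u_i^*=\sup_J|S_Ju_i|$. Indeed, this maximal operator is bounded on
$L^\infty$. It is also bounded for the norms on the left of \eqref{eq:JN} with
exponent greater than $1$, by the Hardy-Littlewood theorem and the rapid decay
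of the kernels. Thus $|f_0|\sup_J|\pi_J|$ is integrable. Since
$S_Ju_i\to u_i$ almost everywhere, dominated convergence applies.

\medskip\noindent\textbf{Step 3: The limit lies in $Y$.}
By Theorem~\ref{thm:dual} we need only consider $Y=W^{k,1}$. If $k\ne0$,
replace $X_0=W^{-k,\infty}$ by $F^{-k}_{\infty,2}$. The parameters do not
change, and only the tameness of $X_0$ is lost. Condition (vi) does not ask for
it, since $a_0\ne0$, and (vii) is vacuous by Step 1. So the family stays
admissible, and what we have already proved gives $\pi\in F^k_{1,2}\into Y$.

If $Y=L^1$, add two more copies of $L^\infty$ to the family. It remains
bounded, and it now falls under Case 3. Take the three added or dual
$L^\infty$ functions equal to $1$. As in Step 2, we get
$\sup_J|\pi_J|\in L^1$. Hence $\pi=u_1\cdots u_m\in L^1$.
\end{proof}

\begin{remark}
On a bounded Lipschitz domain, apply Theorem~\ref{thm:app} to extensions of
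the $u_i$ together with the cutoff $\zeta$, and restrict the result to
$\Omega$. This does not depend on the extensions. Indeed, if $g|_\Omega=0$,
then $S_Jg\to0$ locally uniformly in $\Omega$, faster than any power of
$2^{-J}$.

If $Y\into L^1_{\rm loc}$, then $\pi$ is the pointwise product. In that case
the family $L^\infty,X_1,\dots,X_m$ is locally bounded, so
$X_i\into L^1_{\rm loc}$ by (i) and (iii). After adding a cutoff as a factor,
the last part of Step 3 proves the assertion for a dense set of tuples. The
general case follows by passing to subsequences that converge almost
everywhere.
\end{remark}

\end{document}
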